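\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{A short proof of Bayes optimality for prediction regions with frequentist coverage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article gives a short proof of a theorem of Hoff. In a model with a
boundedly complete sufficient statistic, a prediction region that thresholds a
conditional density ratio has the smallest prior expected volume among regions
with the same frequentist coverage, and is essentially unique if that volume is
finite. Both conclusions come from one chain of inequalities between the set
that a competing region drops and the set that it adds. The chain requires no
normalization of the risk, and so it applies to a decomposition of the risk
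that can be written down explicitly. As a result, the optimal regions for
dominated models, including the Bayes-optimal conformal region, are obtained
without the theory of disintegrations and without topological assumptions.
\end{abstract}

\section{Introduction}

Suppose that a random object $Y\in\mathcal Y$ is to be predicted from an
observation $X\in\mathcal X$, and that the joint distribution of the pair
belongs to a model $\mathcal P=\{P_\theta:\theta\in\Theta\}$. A prediction
region is a measurable set $A\subset\mathcal X\times\mathcal Y$, used by
reporting the section $A_x=\{y:(x,y)\in A\}$ when $X=x$. Its coverage is the
function $\theta\mapsto P_\theta(A)$. Given a $\sigma$-finite volume measure
$\mu$ on $\mathcal Y$ and a prior distribution $\pi$, its Bayes risk is the
prior expected volume
\[
R(A)=\int\mu(A_x)\,P^X_\pi(dx)=(P^X_\pi\times\mu)(A),
\]
where $P_\pi^X$ is the prior predictive distribution of $X$.

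\citet{hoff_2023} showed how to minimize $R$ among regions with a common
coverage function when the model has a boundedly complete sufficient statistic
$Z$. The minimizer $A^\pi$, called a FAB (frequentist and Bayesian) region,
compares $\mathcal P$ to $R$ separately on each level set of $Z$. We refer to
the results of that article by their numbers in the arXiv version, prefixed
with an H. The main one is Theorem H3. Its proof represents regions as families
of conditional tests, normalizes a disintegration of $R$ using a theorem of
\citet{chang_pollard_1997}, and applies a version of the Neyman--Pearson lemma
whose uniqueness clause is proved by cases (Lemma H3). To use the theorem in a
given model, Hoff shows that a disintegration exists under topological
conditions (Corollary H2), and then recovers the conditional distributions of
the model from it (Theorem H5).

The main contribution of this article is a proof that needs none of these
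auxiliary results. A competitor $A$ drops a set $S=A^\pi\setminus A$ and adds a
set $T=A\setminus A^\pi$. If the two regions have the same coverage, then at
almost every value $z$ of $Z$,
\begin{equation}
k_zR_z(S)\ \le\ P_z(S)\ =\ P_z(T)\ \le\ k_zR_z(T).
\label{eqn:chain}
\end{equation}
Here $P_z$ and $R_z$ are the parts of the model and of the risk that lie over
$z$, and $k_z$ is the threshold defining $A^\pi$. The equality is completeness,
and the inequalities are the definition of $A^\pi$. Optimality follows by
integration, and uniqueness follows because the two ends of \eqref{eqn:chain}
agree only if they are zero. The total mass of $R_z$ plays no role. For this
reason we can reverse the order of Hoff's construction in applications, and
define $R_z$ from $P_z$ by a formula.

The ingredients are classical. Comparing two regions through the parts they do
not share is the original argument of \citet{neyman_pearson_1933}. The use of
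bounded completeness to equate conditional probabilities is due to
\citet{lehmann_scheffe_1950}, and was applied to prediction by
\citet{faulkenberry_1973}. Combining the two on each level set is the standard
route to most powerful similar tests, as in \citet{lehmann_stein_1949}, and it
also underlies Hoff's proof. Replacing a model by a mixture of its members is
familiar from \citet{lehmann_stein_1948} and \citet{halmos_savage_1949}, and
treating expected volume as a measure of false coverage goes back at least to
\citet{pratt_1961}. More recently, \citet{koning_vanmeer_2025} and
\citet{tibshirani_barber_ramdas_2026} have related small prediction sets to
powerful tests, and have derived the optimality of conformal prediction under
exchangeability from Neyman--Pearson theory. Theorem H3 concerns a general
model, and we know of no earlier proof of it other than Hoff's.

The next section fixes the representations of coverage and risk. Section 3
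states a slightly stronger form of Theorem H3 and derives explicit optimal
regions from it. Section 4 treats the nonparametric and normal models, and
Section 5 discusses what has been simplified. An appendix contains the proofs.

\section{Coverage and risk via sufficiency}

\subsection{Representing coverage}

Write $\Omega=\mathcal X\times\mathcal Y$, with product $\sigma$-algebra
$\mathcal A$. Let $Z:(\Omega,\mathcal A)\to(\mathcal Z,\mathcal H)$ be a
statistic with distribution $\nu_\theta$ under $P_\theta$. Call
$H\in\mathcal H$ \emph{$\mathcal P$-null} if $\nu_\theta(H)=0$ for all
$\theta$. Throughout, $Z$ has the two properties assumed by Hoff.
\begin{enumerate}
\item \emph{Regular sufficiency.} There are probability measures $P_z$ on
$\Omega$ such that, for each $B\in\mathcal A$, the map $z\mapsto P_z(B)$ is
measurable and $P_Z(B)$ is a version of $P_\theta(B\mid Z)$ for every $\theta$.
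For $z$ outside a $\mathcal P$-null set, $P_z$ has no mass outside the fiber
$Z^{-1}\{z\}$.
\item \emph{Bounded completeness.} A bounded measurable function on
$\mathcal Z$ with mean zero under every $\nu_\theta$ vanishes outside a
$\mathcal P$-null set.
\end{enumerate}
In particular,
\begin{equation}
P_\theta(B)=\int P_z(B)\,\nu_\theta(dz),\qquad B\in\mathcal A.
\label{eqn:cover}
\end{equation}

\subsection{Representing risk}

Let $R$ be any measure on $(\Omega,\mathcal A)$. By a \emph{decomposition} of
$R$ we mean a measure $\nu$ on $\mathcal Z$ and measures $R_z$ on $\Omega$ such
that $z\mapsto R_z(B)$ is measurable for each $B$, $R_z$ has no mass outside
$Z^{-1}\{z\}$ for $\nu$-almost all $z$, and
\begin{equation}
R(B)=\int R_z(B)\,\nu(dz),\qquad B\in\mathcal A.
\label{eqn:risk}
\end{equation}
No finiteness condition is imposed on any of these measures. The
disintegrations in Theorem H3 are the special case in which $\nu$ is the image
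$\nu_R$ of $R$ under $Z$ and all the measures are
$\sigma$-finite.\footnote{Hoff writes the fiber condition as
$R_z(Z^{-1}\{z\})=R_z(\Omega)$. In his setting this is equivalent to ours: it
gives $\int_H R_z(\Omega)\,\nu_R(dz)\le\nu_R(H)$ for all $H$, so almost every
$R_z$ is finite.}

\section{Optimal regions}

\subsection{Optimality and uniqueness}

Informally, a FAB region consists of the points of each fiber that provide more
than $k_z$ units of coverage per unit of risk. Completeness forces a competitor
to restore, within the same fiber, any coverage that it drops, and it can do so
only at a worse rate.

\begin{theorem}
\label{thm:main}
Let $Z$ be a boundedly complete regular sufficient statistic for $\mathcal P$.
Let $R$ have a decomposition $(\nu,\{R_z\})$ for which every $\mathcal P$-null
set is $\nu$-null. Suppose that $A^\pi\in\mathcal A$ satisfies, for
$\nu$-almost all $z$,
\begin{equation}
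A^\pi\cap Z^{-1}\{z\}=\{\omega\in Z^{-1}\{z\}:p_z(\omega)>k_z r_z(\omega)\},
\label{eqn:fab}
\end{equation}
where $0<k_z<\infty$ and $p_z$, $r_z$ are densities of $P_z$, $R_z$ with
respect to a measure $\lambda_z$. Let $A\in\mathcal A$ satisfy
$P_\theta(A)=P_\theta(A^\pi)$ for all $\theta$. Then
\begin{enumerate}
\item $R(A)\ge R(A^\pi)$;
\item if $R(A)=R(A^\pi)<\infty$, then $R(A\Delta A^\pi)=0$, and
$P_\theta(A\Delta A^\pi)=0$ for every $\theta$ with $\nu_\theta\ll\nu$.
\end{enumerate}
\end{theorem}

Taking $\nu=\nu_R$ gives Theorem H3 in full. Condition 1 of that theorem is our
hypothesis on null sets, and its condition 2 is that $\nu_\theta\ll\nu_R$ for
all $\theta$. As there, $k_z$, $p_z$ and $r_z$ need not depend measurably on
$z$. The $\sigma$-finiteness assumptions of Theorem H3 are not needed.

\subsection{Optimal regions from densities}

We now show that a decomposition is always at hand when densities exist. Let
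$P_0=\int P_\theta\,\gamma(d\theta)$ be a mixture of members of the model, where
$\gamma$ is a probability measure under which each map
$\theta\mapsto P_\theta(B)$ is measurable. Let $\nu_0$ be the distribution of
$Z$ under $P_0$. Averaging over $\theta$ shows that $P_Z(B)$ is a version of
$P_0(B\mid Z)$, and that $\mathcal P$-null sets are $\nu_0$-null. If $P_0$ has
density $t$ with respect to $R$, then $dR=dP_0/t$ on $\{t>0\}$. On that set we
may therefore take
\[
\nu=\nu_0,\qquad dR_z=dP_z/t .
\]
Substituting these into Theorem \ref{thm:main} gives the following result.

\begin{theorem}
\label{thm:density}
Let $Z$ be a boundedly complete regular sufficient statistic for $\mathcal P$,
and let a mixture $P_0$ have density $t:\Omega\to[0,\infty)$ with respect to
$R$. Let $A^\pi=\{t>k_Z\}$ be measurable, where $0<k_z<\infty$ for each $z$. If
$A\in\mathcal A$ has the same coverage as $A^\pi$, then $R(A)\ge R(A^\pi)$. If
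in addition $R(A)=R(A^\pi)<\infty$, then $R(A\Delta A^\pi)=0$.
\end{theorem}

When the threshold is a measurable function $k(z)$, the argument for
optimality can be written without $R_z$. With $S$ and $T$ as in the
Introduction, completeness gives $P_Z(S)=P_Z(T)$ almost surely under $P_0$, and
so
\begin{equation}
R(S)\le\int_S\frac{t}{k(Z)}\,dR
={\rm E}_0\!\left[\frac{P_Z(S)}{k(Z)}\right]
={\rm E}_0\!\left[\frac{P_Z(T)}{k(Z)}\right]
=\int_T\frac{t}{k(Z)}\,dR\le R(T).
\label{eqn:global}
\end{equation}
This uses only that $t\ge k(Z)$ on $A^\pi$ and $t\le k(Z)$ off it, so ties may
be assigned in any measurable way.

Two choices of mixture are useful. If $\gamma=\pi$ and $R=P^X_\pi\times\mu$,
then $t(x,y)$ is the posterior predictive density $p_\pi(y\mid x)$. Whenever
this density exists, it is therefore an optimal statistic. Alternatively, a
mixture with the same null sets as the model gives the statistic in the
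factorization theorem.

\begin{corollary}
\label{cor:factor}
Let $R$ be $\sigma$-finite, and let $dP_\theta/dR=h_\theta(Z)\,s$ for finite
nonnegative measurable functions $h_\theta$ and $s$. Suppose that
$R(Z^{-1}H)=0$ for every $\mathcal P$-null set $H$. Then the conclusions of
Theorem \ref{thm:density} hold for any measurable region $A^\pi=\{s>k_Z\}$ with
$0<k_z<\infty$.
\end{corollary}

In Hoff's notation $s=g(x,y)/p^X_\pi(x)$. Since $P_\theta\ll R$ here, an
$R$-null set is null under every $P_\theta$. We thus recover Corollary H3
without assuming that a disintegration exists or that $\nu_R$ is
$\sigma$-finite. Section 4.1 explains why uniqueness is asserted only for
finite risk.

\subsection{Attaining a given level}

A target coverage rate is attained by using a conditional quantile of $t$ as
the threshold.

\begin{corollary}
\label{cor:level}
Let $P_0$ and $t$ be as in Theorem \ref{thm:density}, with
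$\nu_\theta\ll\nu_0$ for all $\theta$, and let $0<\alpha<1$. There is a
measurable $k:\mathcal Z\to(0,\infty)$ such that $A^\pi=\{t\ge k(Z)\}$ has
$P_\theta(A^\pi)\ge1-\alpha$ for all $\theta$, and has minimal risk among
regions with its coverage function. The coverage is exactly $1-\alpha$ if $t$
has a continuous distribution under $P_z$ for $\nu_0$-almost all $z$.
\end{corollary}

The proof of Corollary \ref{cor:factor} shows that such a mixture exists
whenever the model is dominated by a $\sigma$-finite $R$. Finally, the equality
in \eqref{eqn:chain} can be relaxed to $P_z(S)\le P_z(T)$ without affecting
optimality. This gives Theorem H4.

\begin{corollary}
\label{cor:greater}
Let $R$ and $A^\pi$ be as in Theorem \ref{thm:main}, and suppose that
$\sup_\theta\nu_\theta(H)=1$ for every $H\in\mathcal H$ that is not
$\mathcal P$-null. Then $R(A)\ge R(A^\pi)$ whenever
$P_\theta(A)\ge P_\theta(A^\pi)$ for all $\theta$.
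\end{corollary}

\section{Examples}

\subsection{Conformal prediction}

Let $\mu$ be a $\sigma$-finite measure on a space $(\mathcal Y,\mathcal G)$
whose singletons are measurable. Let $Y_1,\ldots,Y_{n+1}$ be i.i.d.\ from an
unknown $P\ll\mu$, with $X=(Y_1,\ldots,Y_n)$ and $Y=Y_{n+1}$. Let $Z$ be the
multiset of all $n+1$ values, and let $\pi$ be a prior distribution under which
$P\mapsto P(G)$ is measurable for each $G\in\mathcal G$.

\begin{corollary}
\label{cor:conformal}
Any measurable region
\[
A^\pi=\{(y_1,\ldots,y_{n+1}):p_\pi(y_{n+1}\mid y_1,\ldots,y_n)>k_Z\},
\qquad 0<k_z<\infty,
\]
minimizes $R=P^X_\pi\times\mu$ among the regions $A$ for which
$P^{n+1}(A)=P^{n+1}(A^\pi)$ for all $P\ll\mu$. If $\mu^n\ll P^X_\pi$ and such a
region has $R(A)=R(A^\pi)<\infty$, then $P^{n+1}(A\Delta A^\pi)=0$ for all
$P\ll\mu$.
\end{corollary}

Taking $k_z$ to be an order statistic of the leave-one-out predictive densities
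gives a conformal region; see \citet{wasserman_2011} for an earlier use of
Bayesian predictive densities as conformity scores. The corollary contains the
optimality assertion of Theorem H6. It needs neither the topological conditions
nor assumption A1 of that theorem, and it uses half of assumption A2, only for
uniqueness.

The finite-risk condition appears in Theorem H3 but not in the statements of
Corollary H3 and Theorem H6, where it is also required. For example, let $n=1$,
let $\mu$ be Lebesgue measure, and let $\pi$ be a point mass at the standard
Cauchy density $c$. The threshold $k_z=\min\{c(y_1),c(y_2)\}$ gives
$A^\pi=\{|y_2|<|y_1|\}$. This region and its complement both have constant
coverage $1/2$ and infinite risk.

\subsection{Normal means}

Let $X\sim N_p(\theta,c\Sigma)$ and $Y\sim N_p(\theta,\Sigma)$ be independent,
with $c$ and $\Sigma$ known, so that $Z=(X+cY)/(1+c)$ is complete and
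sufficient. Let $\mu$ be Lebesgue measure, and let the prior distribution be
normal with covariance proportional to $\Sigma$. The posterior predictive
distribution is then normal, centered at the posterior mean $\hat\theta(x)$,
with covariance proportional to $\Sigma$. By Theorem \ref{thm:density}, an
optimal region accepts $y$ when
$\lVert\Sigma^{-1/2}(y-\hat\theta(x))\rVert$ is below its conditional
$1-\alpha$ quantile given $Z=Z(x,y)$. This is the region that Hoff obtains by
rearranging a ratio of densities of $X$.

\section{Discussion}

Theorem H3 is phrased in terms of conditional densities, and our proof, like
Hoff's, works on the fibers of $Z$. The saving is that it never treats a fiber
as a problem of testing one probability distribution against another. This
removes the representation by tests, the normalization theorem and the separate
Neyman--Pearson lemma with its case analysis. What remains is the definition of
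completeness and elementary properties of the integral.

The larger saving comes when the theorem is applied. A disintegration of $R$
has to be shown to exist, which for the nonparametric model involves Radon
products and the weak topology on empirical measures. The decomposition
$dR_z=dP_z/t$ is available as soon as $t$ is. We have not reproved Hoff's
auxiliary statements about disintegrations, because the optimality results no
longer depend on them. Nor have we addressed his question about competitors
with greater coverage when the condition of Corollary \ref{cor:greater} fails.
In that case a competitor may be able to move coverage between fibers, and
\eqref{eqn:chain} need not hold.

\appendix

\section*{Proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $S=A^\pi\setminus A$ and $T=A\setminus A^\pi$. Equal coverage means that
$P_\theta(S)=P_\theta(T)$ for all $\theta$. By \eqref{eqn:cover} and bounded
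completeness, $P_z(S)=P_z(T)$ outside a $\mathcal P$-null set, and hence for
$\nu$-almost all $z$. For $\nu$-almost all $z$, both $P_z$ and $R_z$ are carried
by the fiber $Z^{-1}\{z\}$, within which $p_z>k_zr_z$ on $S$ and
$p_z\le k_zr_z$ on $T$. Therefore
\[
k_zR_z(S)\le P_z(S)=P_z(T)\le k_zR_z(T),
\]
which is \eqref{eqn:chain}. Cancel $k_z$ from the two ends and integrate
against $\nu$ to obtain $R(S)\le R(T)$. Adding $R(A\cap A^\pi)$ proves item 1.

If $R(A)=R(A^\pi)<\infty$, then $R(S)=R(T)<\infty$, so the two ends of
\eqref{eqn:chain} agree for $\nu$-almost all $z$. For such $z$ the function
$p_z-k_zr_z$ is positive on $S\cap Z^{-1}\{z\}$ and has $\lambda_z$-integral
zero there. That set is thus $\lambda_z$-null, and so every term of
\eqref{eqn:chain} is zero. Since $A\Delta A^\pi=S\cup T$, item 2 follows from
\eqref{eqn:risk} and \eqref{eqn:cover}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
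Set $(p,r)=(1,1/t)$ on $\{t>0\}$ and $(p,r)=(0,0)$ elsewhere, so that
$\{p>k_zr\}=\{t>k_z\}$. Define $R_z(B)=\int_B r\,dP_z$. Then
\[
R'(B)\equiv R(B\cap\{t>0\})=\int_B r\,dP_0=\int R_z(B)\,\nu_0(dz),
\]
so $(\nu_0,\{R_z\})$ is a decomposition of $R'$. Because $P_0(t=0)=0$, the
function $p$ is a density of $P_z$ with respect to itself for $\nu_0$-almost
all $z$. Theorem \ref{thm:main} with $\lambda_z=P_z$ now gives
\[
R(A)\ge R'(A)\ge R'(A^\pi)=R(A^\pi),
\]
where the equality holds because $A^\pi\subset\{t>0\}$. If the ends are equal
and finite, then $R(A\cap\{t=0\})=0$, and $R'(A\Delta A^\pi)=0$ by item 2 of
Theorem \ref{thm:main}. Together these give $R(A\Delta A^\pi)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:factor}]
A family of probability measures dominated by a $\sigma$-finite measure has a
countable subfamily with the same null sets
\citep[Lemma 7]{halmos_savage_1949}. List such a subfamily as
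$P_{\theta_1},P_{\theta_2},\ldots$, allowing repeats, and let
$P_0=\sum_i2^{-i}P_{\theta_i}$. This mixture has density $h(Z)s$, where
$h=\sum_i2^{-i}h_{\theta_i}$ and $\infty\cdot0=0$. Let
$N=\{z:h(z)\in\{0,\infty\}\}$. On $Z^{-1}N$ the density is integrable and takes
only the values $0$ and $\infty$, so $\nu_0(N)=0$. Hence $N$ is
$\mathcal P$-null and $R(Z^{-1}N)=0$, and we may reset $h=1$ on $N$. Then
$t=h(Z)s$ is a finite density of $P_0$ and $A^\pi=\{t>h(Z)k_Z\}$, so Theorem
\ref{thm:density} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:level}]
Let $q(z)=\sup\{c\ge0:P_z(t\ge c)\ge1-\alpha\}$, which is finite because $t$
is. By left continuity in $c$, we have $q(z)\ge c$ if and only if
$P_z(t\ge c)\ge1-\alpha$. So $q$ is measurable and
$P_z(t\ge q(z))\ge1-\alpha$, with equality if $t$ has a continuous distribution
under $P_z$. Also $q(z)>0$ whenever $P_z(t>0)=1$, which holds for
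$\nu_0$-almost all $z$. Let $k=q$ where $q>0$ and $k=1$ elsewhere. Then
$P_z(A^\pi)=P_z(t\ge q(z))$ for $\nu_0$-almost all $z$. The coverage statements
follow from \eqref{eqn:cover}, and optimality follows from \eqref{eqn:global}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:greater}]
The function $f(z)=P_z(S)-P_z(T)$ is at least $-1$ and has nonpositive mean
under every $\nu_\theta$. For $\delta>0$ this implies
$\nu_\theta(f>\delta)\le1/(1+\delta)$ for all $\theta$, so $\{f>\delta\}$ is
$\mathcal P$-null. Hence $P_z(S)\le P_z(T)$ for $\nu$-almost all $z$, and the
first paragraph of the proof of Theorem \ref{thm:main} goes through with this
inequality in place of the equality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conformal}]
Write $m=n+1$, and call a set $H$ of multisets measurable if $Z^{-1}H$ is. Let
$P_z$ be the distribution of a uniformly random ordering of $z$. By
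exchangeability, these measures make $Z$ a regular sufficient statistic.

Completeness is classical \citep{halmos_1946,bell_blackwell_breiman_1960}, and
we recall the usual polarization argument. Let $\phi=f(Z)$ be bounded, with
mean zero under every $P^m$. Let $\mu_1,\ldots,\mu_m$ be the restrictions of
$\mu$ to sets $G_1,\ldots,G_m$ of finite measure. The polynomial
$\int\phi\,d(\sum_ia_i\mu_i)^m$ vanishes for all positive $a_1,\ldots,a_m$, and
so is identically zero. By the symmetry of $\phi$, its coefficient of
$a_1\cdots a_m$ is $m!\int_{G_1\times\cdots\times G_m}\phi\,d\mu^m$. Thus
$\phi$ integrates to zero over all such rectangles, and so $\phi=0$ almost
everywhere with respect to $\mu^m$.

The mixture $P_0=\int P^m\,\pi(dP)$ is dominated by $\mu^m$, and so has density
$p_\pi(y_{n+1}\mid y_1,\ldots,y_n)$ with respect to $P^X_\pi\times\mu$. Now
apply Theorem \ref{thm:density}. For the last statement, note that
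$\mu^n\ll P^X_\pi$ implies $P^m\ll\mu^m\ll R$.
\end{proof}

\end{document}
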